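\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Witt vectors and Burnside rings in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a pro-$p$-group $G$ and a perfect field $k$ of characteristic $p$, we
present the ring $\W_G(k)$ of $G$-Witt vectors as an explicit quotient of a
completed Burnside ring. We deduce that $\W_{\Z_p^d}(k)$ is reduced for every
$d$, which Miller proved for $d=2$ and left open for $d\ge 3$. More generally,
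for nilpotent $G$ the ring $\W_G(k)$ is reduced exactly when $G$ is
torsion-free abelian. We also show that $\Z_p$ is the only infinite
pro-$p$-group for which $\W_G(k)$ is Noetherian.
\end{abstract}
\maketitle

\section*{Introduction}
Dress and Siebeneicher \cite{DS} attached to each pro-finite group $G$ a
functor $\W_G$ from commutative rings to commutative rings. If $G=\Z_p$ and
$k$ is a perfect field of characteristic $p$, then $\W_G(k)$ is Witt's
discrete valuation ring $W(k)$. Other groups arise in topology, where these
rings describe free Tambara functors \cite{Brun} and fixed points of iterated
topological Hochschild homology \cite{BCD}.

In \cite{Miller} Miller asked how much of the structure of $W(k)$ survives
when $\Z_p$ is replaced by another pro-$p$-group. He proved that $\W_G(k)$ is
always local, that $\W_{\Z_p^d}(k)$ is not Noetherian for $d\ge2$, and that
$\W_{\Z_p^2}(k)$ is reduced. The last proof is special to rank two. Whether
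$\W_{\Z_p^d}(k)$ is reduced for $d\ge3$ was left open, and to our knowledge it
has remained so. Miller treated the pro-dihedral group in \cite{Miller2}.
Miller and Steinhurst \cite{MS} related $\W_{\Z_p^2}(k)$ to Lipschitz functions
on the $p$-adic projective line, and concluded that $\W_{\Z_p^d}(k)$ has
infinite Krull dimension for $d\ge2$. Our first result settles the question of
reducedness for the groups $\Z_p^d$, and for all other nilpotent
pro-$p$-groups.

\begin{theo}\label{reduced}
Let $G\ne1$ be a nilpotent pro-$p$-group and let $R\ne0$ be a reduced ring of
characteristic $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] The ring $\W_G(R)$ is reduced.
\item[(ii)] Multiplication by $p$ is injective on $\W_G(R)$.
\item[(iii)] The group $G$ is torsion-free abelian.
\end{enumerate}
In particular $\W_{\Z_p^d}(R)$ is reduced for every $d$.
\end{theo}

The positive half comes from a description of $\W_{\Z_p^d}(k)$ as a ring of
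functions. For $G=\Z_p^d$ let $X$ be the set of closed subgroups of infinite
index. A finite continuous $G$-set $Y$ defines the function $H\mapsto|Y^H|$ on
$X$, which we call its \emph{fixed point function}.

\begin{theo}\label{functions}
Let $G=\Z_p^d$ with $d\ge1$, and let $k$ be a perfect field of characteristic
$p$. Then $\W_G(k)$ is isomorphic to the ring of those functions $X\to W(k)$
which are uniform limits of $W(k)$-linear combinations of fixed point
functions.
\end{theo}

This description also lets us list the closed prime ideals, see proposition
\ref{primes}. The negative half of theorem \ref{reduced} does not need $G$ to
be nilpotent:

\begin{theo}\label{nil}
Let $G$ be a pro-$p$-group and let $R\ne0$ be a ring of characteristic $p$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] Some closed subgroup of $G$ is nilpotent but not abelian.
\item[(ii)] There is an element of order $p$ in $G$, which is central if $p=2$.
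\end{enumerate}
Then $\W_G(R)$ contains an element $x\ne0$ with $px=0$ and $x^2=0$.
\end{theo}

For example, (i) holds for every open pro-$p$-subgroup of
$\mathrm{SL}_n(\Z_p)$ with $n\ge3$. We do not obtain a criterion for
reducedness that covers all pro-$p$-groups; non-abelian free pro-$p$-groups,
for instance, are not covered. For the Noetherian property we do obtain a
complete answer.

\begin{theo}\label{noether}
Let $G$ be an infinite pro-$p$-group not isomorphic to $\Z_p$, and let $k$ be a
field of characteristic $p$. Then the maximal ideal of $\W_G(k)$ is not
finitely generated. For perfect $k$, therefore, the ring of Witt vectors of a
pro-$p$-group is Noetherian if and only if the group is finite or isomorphic
to $\Z_p$.
\end{theo}

The method is taken from Brun \cite{Brun}. For a finite group $G$ and a
$G$-Tambara functor he considers the Teichm\"uller homomorphism, which sends a
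Witt vector $(x_U)$ to the sum of the transfers from $U$ to $G$ of the norms of
the $x_U$. He shows that it is an isomorphism for free Tambara functors by
filtering both sides by subgroups. Witt vectors of polynomial rings can then be
manipulated as $G$-sets. We carry out this plan over a perfect field, where the
role of the norm of $x_U$ is played by the multiplicative representative of a
root of $x_U$. Let $B(G)$ be the completed Burnside ring of $G$ with
coefficients in $W(k)$. For an open subgroup $H$, let $m_H:B(G)\to W(k)$ be the
homomorphism that counts $H$-fixed points, and put $w(H)=(N_G(H):H)$. We define
the ideal
\[
I(G)=\{b\in B(G)\mid m_H(b)\in p\,w(H)W(k)\text{ for all open }H\le G\}.
\]
The four theorems above are deduced from the following one.

\begin{theo}\label{teich}
For every pro-$p$-group $G$ and every perfect field $k$ of characteristic $p$,
the formula
\[
\tau(x)={\sum_U}'\,\bigl[x_U^{1/(G:U)}\bigr]\,[G/U]
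\]
defines a ring-isomorphism $\tau:\W_G(k)\to B(G)/I(G)$.
\end{theo}

For the ring of integers, the comparison between Witt vectors and the Burnside
ring is the starting point of \cite{DS}, and Elliott \cite{Elliott} has studied
it with coefficients in monoids. The elements of $I(G)$ that we work with are
multiples of the idempotents of Gluck \cite{Gluck} and Yoshida \cite{Yoshida}.

Section \ref{prereq} fixes notation and states the results that we quote.
Theorem \ref{teich} is proved in section \ref{tmap} and theorem \ref{functions}
in section \ref{freeab}. In section \ref{nilsec} we construct nilpotent Witt
vectors and prove theorems \ref{nil} and \ref{reduced}. Section \ref{noesec}
contains the proof of theorem \ref{noether}.

\section{Prerequisites}
\label{prereq}
Rings are commutative with unit, and $G$ denotes a pro-$p$-group. The symbol
$\sum'$ denotes a sum over representatives of the conjugacy classes of open
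subgroups. For open subgroups $H$ and $U$ we write $H\lesssim U$ if a conjugate
of $H$ lies in $U$, and we then put $(U:H)=(G:H)/(G:U)$. The set $(G/U)^H$ is
nonempty if and only if $H\lesssim U$, and $|(G/H)^H|=w(H)$. Since $G$ is a
pro-$p$-group, $w(H)$ is a power of $p$, and $w(H)\ge p$ for $H\ne G$.

\begin{thm}[Dress and Siebeneicher \cite{DS}]\label{DSmain}
Let $\W_G(R)$ be the set of families $x=(x_U)$ of elements of $R$ indexed by
the conjugacy classes of open subgroups of $G$, and let ring-homomorphisms act
coordinatewise. There is a unique natural ring-structure on $\W_G(R)$ for which
all the maps
\[
\phi_H:\W_G(R)\to R,\qquad
\phi_H(x)={\sum_{H\lesssim U}}'\,|(G/U)^H|\,x_U^{(U:H)},
\]
are ring-homomorphisms. For a closed normal subgroup $N$, keeping only the
coordinates $x_U$ with $N\le U$ gives a surjective ring-homomorphism
$\W_G(R)\to\W_{G/N}(R)$.
\end{thm}

Note that $\W_G$ preserves products, injections and surjections. If $k$ is a
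field, the maximal ideal in theorem \ref{noether} is the kernel of
$\phi_G:x\mapsto x_G$.

Let $k$ be a perfect field of characteristic $p$. We write $W=W(k)$, we let $F$
be the Frobenius automorphism of $W$, and we let $[a]\in W$ be the
multiplicative representative of $a\in k$. Thus $F[a]=[a^p]=[a]^p$.

The ring $B(G)$ consists of all formal sums $b=\sum'b_U[G/U]$ with $b_U\in W$.
Its multiplication is induced by the cartesian product of $G$-sets. The maps
\[
m_H(b)={\sum_{H\lesssim U}}'\,b_U\,|(G/U)^H|
\]
are $W$-algebra homomorphisms, and each of them involves only finitely many
coefficients of $b$. We shall form infinite sums in $B(G)$ in which each
$[G/H]$ occurs in only finitely many terms. The maps $m_H$ commute with such
sums.

We need two classical facts about finite $p$-groups. Let $\mu$ be the M\"obius
function of the poset of open subgroups of $G$.

\begin{thm}[Hall \cite{Hall}]\label{hall}
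If $H$ is normal in $U$ and $U/H$ is elementary abelian of order $p^j$, then
$\mu(H,U)=(-1)^jp^{j(j-1)/2}$. In all other cases $\mu(H,U)=0$.
\end{thm}

Call a finite $p$-group \emph{exceptional} if it is cyclic, or if $p=2$ and it
is a non-abelian dihedral, semidihedral or generalized quaternion group. An
exceptional group has cyclic centre. The next theorem is due to Kulakoff for
odd $p$ and to Alperin, Feit and Thompson for $p=2$; see
\cite[\S1]{Berkovich}.

\begin{thm}\label{kulakoff}
In a finite $p$-group which is not exceptional, the number of subgroups of
order $p$ is congruent to $1+p$ modulo $p^2$.
\end{thm}

\section{The Teichm\"uller homomorphism}
\label{tmap}
In this section $k$ is a perfect field of characteristic $p$.

\begin{defn}
For $x\in\W_G(k)$ we put
\[
t(x)={\sum_U}'\,\bigl[x_U^{1/(G:U)}\bigr]\,[G/U]\in B(G).
\]
The \emph{Teichm\"uller homomorphism} $\tau:\W_G(k)\to B(G)/I(G)$ sends $x$ to
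the class of $t(x)$.
\end{defn}

\begin{lem}\label{divides}
If $H\lesssim U$, then $w(H)$ divides $|(G/U)^H|\cdot(U:H)$.
\end{lem}
\begin{proof}
The group $N_G(H)/H$ of order $w(H)$ acts on $(G/U)^H$. The stabilizer of a
point $gU$ is $(N_G(H)\cap gUg^{-1})/H$, and its order divides $(U:H)$. Hence
the length of each orbit, multiplied by $(U:H)$, is divisible by $w(H)$.
\end{proof}

\begin{prop}\label{tauring}
The map $\tau$ is a ring-homomorphism.
\end{prop}
\begin{proof}
By the definition of $I(G)$ it is enough to show, for each open subgroup $H$,
that $m_H\circ t$ is a ring-homomorphism modulo $p\,w(H)$. Write $(G:H)=p^n$.
Then
\[
F^n\bigl(m_H(t(x))\bigr)={\sum_{H\lesssim U}}'\,|(G/U)^H|\,[x_U]^{(U:H)}.
\]
Let $\tilde x\in\W_G(W)$ be any lift of $x$. From $\tilde x_U\equiv[x_U]$
modulo $p$ we get
\[
\tilde x_U^{(U:H)}\equiv[x_U]^{(U:H)}\pmod{p\,(U:H)}.
\]
Lemma \ref{divides} therefore gives
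\[
F^n\bigl(m_H(t(x))\bigr)\equiv\phi_H(\tilde x)\pmod{p\,w(H)}.
\]
The claim follows, since $\phi_H$ and the surjection $\W_G(W)\to\W_G(k)$ are
ring-homomorphisms and $F$ is a ring-automorphism.
\end{proof}

\begin{defn}
For an open subgroup $U$ we put
\[
\eps_U=\sum_{H\le U}\frac{p\,\mu(H,U)}{(U:H)}\,[G/H],
\]
where the sum is over all open subgroups of $U$.
\end{defn}

By theorem \ref{hall} the only subgroups that contribute are the normal
subgroups $H$ of $U$ with elementary abelian quotient. If $(U:H)=p^j$, the
contribution is
\begin{equation}\label{coeff}
\frac{p\,\mu(H,U)}{(U:H)}=(-1)^jp^{(j-1)(j-2)/2}.
\end{equation}
This is an integer, so $\eps_U\in B(G)$. It equals $p$, $-1$, $1$ for
$j=0,1,2$, and it is divisible by $p$ for $j\ge3$.

\begin{lem}\label{marks}
We have $m_K(\eps_U)=p\,w(U)$ if $K$ is conjugate to $U$, and $m_K(\eps_U)=0$
otherwise. In particular $\eps_U\in I(G)$.
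\end{lem}
\begin{proof}
Only subgroups $H$ containing a conjugate of $K$ contribute to $m_K(\eps_U)$.
We may therefore divide by an open normal subgroup contained in $K\cap U$, and
assume that $G$ is finite. Then $|H|\cdot|(G/H)^K|$ is the number of $g\in G$
with $g^{-1}Kg\le H$. Consequently
\[
m_K(\eps_U)=\frac{p}{|U|}\sum_{g\in G}\ \sum_{g^{-1}Kg\le H\le U}\mu(H,U)
=\frac{p}{|U|}\,\bigl|\{g\in G\mid g^{-1}Kg=U\}\bigr|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{teich}]
In view of proposition \ref{tauring} it remains to show that $\tau$ is
bijective. We filter by the index of the subgroups.

If $x\ne0$, choose $H$ of least index with $x_H\ne0$. Then
\[
m_H(t(x))=w(H)\bigl[x_H^{1/(G:H)}\bigr],
\]
which does not lie in $p\,w(H)W$. Hence $\tau$ is injective.

Now let $b\in B(G)$. The element $\eps_U$ is $p[G/U]$ plus terms $[G/H]$ of
larger index, and every element of $W$ is congruent modulo $p$ to a
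multiplicative representative. By induction on $(G:U)$ we can therefore choose
$c_U\in W$ so that all coefficients of $b-\sum'c_U\eps_U$ are multiplicative
representatives. The sum makes sense because $[G/H]$ occurs in $\eps_U$ only if
$H\lesssim U$, and it lies in $I(G)$ by lemma \ref{marks}. Since $k$ is
perfect, $b-\sum'c_U\eps_U=t(x)$ for some $x$. Hence $\tau$ is surjective.
\end{proof}

From now on we identify $\W_G(k)$ with $B(G)/I(G)$. It thus becomes a
$W$-algebra, and each $m_H$ induces a $W$-algebra homomorphism
\[
\W_G(k)\to W/p\,w(H)W.
\]
The class of $[G/U]$ is the Witt vector with coordinate $1$ at $U$ and $0$
elsewhere.

\section{Free abelian pro-$p$-groups}
\label{freeab}
In this section $G=\Z_p^d$ with $d\ge1$, written additively, and $k$ is a
perfect field of characteristic $p$. For an open subgroup $U$ we define
$\chi_U:X\to\{0,1\}$ by $\chi_U(H)=1$ if and only if $H\le U$. The fixed point
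function of $G/U$ is $(G:U)\chi_U$.

\begin{defn}
For $x\in\W_G(k)$ we let $\psi(x):X\to W$ be the function
\[
\psi(x)=\sum_U\bigl[x_U^{1/(G:U)}\bigr]\,(G:U)\chi_U,
\]
and we write $\psi_H(x)$ for its value at $H\in X$.
\end{defn}

The sum converges uniformly, because $G$ has only finitely many subgroups of
each index.

\begin{lem}\label{psihom}
For every $H\in X$ the map $\psi_H:\W_G(k)\to W$ is a $W$-algebra homomorphism.
\end{lem}
\begin{proof}
Put $H_n=H+p^nG$. A subgroup of index at most $p^n$ contains $p^nG$, so it
contains $H$ if and only if it contains $H_n$. Hence
\[
\psi_H(x)\equiv m_{H_n}(t(x))\pmod{p^{n+1}}.
\]
The infinite group $G/H$ maps onto $\Z_p$, so $w(H_n)=(G:H_n)\ge p^n$. By
theorem \ref{teich}, $\psi_H$ is therefore a $W$-algebra homomorphism modulo
$p^{n+1}$. This holds for all $n$.
\end{proof}

\begin{lem}\label{independent}
Let $\mathcal S$ be a nonempty set of open subgroups of $G$, all of the same
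index. Then some $H\in X$ is contained in exactly one member of $\mathcal S$.
\end{lem}
\begin{proof}
Let $L\cong\Z_p$ be the first coordinate axis. Choose $U\in\mathcal S$ such
that $U+L$ is maximal under inclusion. The module $U/(U\cap L)$ embeds in
$G/L$, so it is free, and we can write $U=H\oplus(U\cap L)$. The subgroup $H$
has rank $d-1$, so $H\in X$.

Suppose that $U'\in\mathcal S$ contains $H$. Then $U'+L$ contains $H+L=U+L$,
and the two are equal by maximality. Thus $H\le U'\le H\oplus L$, which gives
$U'=H\oplus(U'\cap L)$. Since $U$ and $U'$ have the same index, $U\cap L$ and
$U'\cap L$ have the same index in $L\cong\Z_p$. Hence they coincide, and
$U'=U$.
\end{proof}

\begin{proof}[Proof of theorem \ref{functions}]
By lemma \ref{psihom} the map $\psi$ is a $W$-algebra homomorphism into the
ring of functions $X\to W$. Give the latter the supremum norm, with
$|p|=p^{-1}$. For $x\ne y$ in $\W_G(k)$, let $p^n$ be the least index of a
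subgroup $U$ with $x_U\ne y_U$, and declare the distance between $x$ and $y$ to
be $p^{-n}$. This makes $\W_G(k)$ a complete metric space.

We claim that $\psi$ is an isometry. With $x$, $y$ and $n$ as above,
$\psi(x)-\psi(y)$ is divisible by $p^n$. The quotient reduces modulo $p$ to
\[
\sum_{(G:U)=p^n}(x_U-y_U)^{1/p^n}\chi_U.
\]
Apply lemma \ref{independent} to the set of $U$ of index $p^n$ with
$x_U\ne y_U$. It gives a point of $X$ at which this sum has exactly one nonzero
term. The claim follows.

Hence $\psi$ is injective and has closed image. The image is a $W$-module
containing the functions $\psi([G/U])=(G:U)\chi_U$, and by the definition of
$\psi$ their $W$-linear span is dense in it.
\end{proof}

In the next statement $\W_G(k)$ carries the metric just introduced.

\begin{prop}\label{primes}
The closed prime ideals of $\W_G(k)$ are the maximal ideal $\ker\phi_G$ and the
ideals $\ker\psi_H$ for $H\in X$. These ideals are pairwise distinct.
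\end{prop}
\begin{proof}
The ideals listed are closed and prime. They are distinct because
$\ker\psi_H$ does not contain $p$, and it contains $[G/U]$ exactly when
$H\not\le U$.

Let $\p$ be a closed prime ideal. We use the relations
\begin{equation}\label{product}
[G/U]\,[G/V]=(G:U+V)\,[G/(U\cap V)],
\end{equation}
which include $[G/U]^2=(G:U)[G/U]$. We also use that every $x$ is the
convergent sum of the elements $[x_U^{1/(G:U)}][G/U]$. If $p\in\p$, then
$[G/U]\in\p$ for all $U\ne G$, and so $\p=\ker\phi_G$.

Suppose that $p\notin\p$, so that $\p\cap W=0$. Modulo $\p$ we have
$[G/U]\equiv\delta_U\,(G:U)$ with $\delta_U\in\{0,1\}$ and $\delta_G=1$. The
relations \eqref{product} give $\delta_U\delta_V=\delta_{U\cap V}$. Let $H$ be
the intersection of all $U$ with $\delta_U=1$. By compactness, $\delta_U=1$ if
and only if $H\le U$.

If $H$ were open, then $\eps_H$ would be congruent to $p\,(G:H)$ modulo $\p$.
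This is impossible, as $\eps_H=0$ in $\W_G(k)$. So $H\in X$. Since $\p$ is
closed, $x\equiv\psi_H(x)$ modulo $\p$ for all $x$, and therefore
$\p=\ker\psi_H$.
\end{proof}

\section{Nilpotent Witt vectors}
\label{nilsec}
Now $G$ is again an arbitrary pro-$p$-group. The elements $\eps_U$ vanish in
$\W_G(\F_p)$. We shall find a sum of them that is divisible by $p$ in $B(G)$,
and the quotient will be the element required in theorem \ref{nil}.

For a finite $p$-group $Q$ let $e_j(Q)$ be the number of elementary abelian
subgroups of order $p^j$. All congruences in this section are modulo $p$.

\begin{lem}\label{count}
Let $Q\ne1$ be a finite $p$-group.
\begin{enumerate}
\item[(i)] We have $e_1(Q)\equiv1$.
\item[(ii)] If $Z\le Q$ has order $p$, then the number of elementary abelian
subgroups of order $p^2$ containing $Z$ is congruent to $e_2(C_Q(Z))$.
\item[(iii)] If $Q$ is not exceptional, then $e_2(Q)\equiv1$.
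\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be a central subgroup of order $p$. An elementary abelian subgroup $E$
of order $p^j$ which does not contain $Z$ is one of the $p^j$ complements of
$Z$ in the elementary abelian group $EZ$. For $j\ge1$ the number of such $E$ is
therefore divisible by $p$. This proves (i), and it proves (ii) when $Z$ is
central. For general $Z$ we apply the central case to $C_Q(Z)$.

For (iii) take $Z$ central again. The elementary abelian subgroups of order
$p^2$ containing $Z$ partition the remaining subgroups of order $p$ into sets
of size $p$. There are thus $(e_1(Q)-1)/p$ of them, and this number is
congruent to $1$ by theorem \ref{kulakoff}.
\end{proof}

\begin{prop}\label{divisible}
Let $\Gamma$ be a closed subgroup of $G$, with closed commutator subgroup
$\Gamma'$. Let $C\ne1$ be a closed procyclic normal subgroup of $\Gamma$.
Suppose that one of the following holds:
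\begin{enumerate}
\item[(a)] $C$ is central in $\Gamma$ and $C\le\Gamma'$.
\item[(b)] $p$ is odd, and $C\le\Gamma'$ or $|C|=p$.
\item[(c)] $C$ is central in $G$ and $|C|=p$.
\end{enumerate}
Then $\W_G(\F_p)$ contains an element $x\ne0$ with $px=0$ and $x^2=0$.
\end{prop}
\begin{proof}
Let $\Ncal$ be the set of open subgroups of $G$ which are normalized by
$\Gamma$ and do not contain $C$. Put
\[
b=\sum_{U\in\Ncal}\eps_U\in B(G).
\]
We first show that $b\in pB(G)$. The coefficient of $[G/H_0]$ in $b$ is the
sum, over the conjugates $H$ of $H_0$, of the integers
\[
\beta(H)=\sum_{U\in\Ncal,\ H\le U}\frac{p\,\mu(H,U)}{(U:H)}.
\]
The function $\beta$ is constant on the orbits of $\Gamma$, and these orbits
have $p$-power length. So it suffices to prove that $\beta(H)\equiv0$ when
$\Gamma$ normalizes $H$.

If $C\le H$, the sum is empty. Otherwise put $Q=N_G(H)/H$, and let
$\bar\Gamma$ and $\bar C\ne1$ be the images of $\Gamma$ and $C$ in $Q$. By
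\eqref{coeff} we have
\[
\beta(H)\equiv n_2-n_1,
\]
where $n_j$ counts the elementary abelian subgroups of order $p^j$ in $Q$ which
do not contain $\bar C$ and are normalized by $\bar\Gamma$. Since the $p$-group
$\bar\Gamma$ normalizes $\bar C$, the last condition can be dropped without
changing $n_j$ modulo $p$. Lemma \ref{count} now gives
\[
\begin{array}{lll}
n_1\equiv0, & n_2\equiv e_2(Q)-e_2(C_Q(\bar C)) & \text{if }|\bar C|=p,\\[2pt]
n_1\equiv1, & n_2\equiv e_2(Q) & \text{if }|\bar C|>p.
\end{array}
\]

If $\bar C$ is central in $Q$ and of order $p$, then $n_1\equiv n_2\equiv0$.
We claim that this is always the situation when $Q$ is exceptional. In case (c)
there is nothing to prove. In case (b) an exceptional $Q$ is cyclic, so
$C\not\le\Gamma'$ and $|C|=p$. In case (a) the group $\bar\Gamma$ is not
abelian, so $Q$ is dihedral, semidihedral or generalized quaternion. Such a
group has a cyclic subgroup $A$ of index $2$, and each element outside $A$
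centralizes only the subgroup $Z(Q)$ of $A$, which has order $2$. Now $\bar C$
lies in $[Q,Q]\le A$, and it is centralized by $\bar\Gamma\not\le A$. Hence
$\bar C=Z(Q)$, and the claim is proved.

In the remaining cases $Q$ is therefore not exceptional, so $e_2(Q)\equiv1$. If
$|\bar C|>p$, this gives $n_1\equiv n_2$. If $\bar C$ has order $p$ and is not
central, then the centre of $C_Q(\bar C)$ contains $\bar C\times Z(Q)$ and is
not cyclic. Thus $C_Q(\bar C)$ is not exceptional either, and
$n_2\equiv1-1\equiv n_1$. This completes the proof that $b\in pB(G)$.

Write $b=pb'$, and let $x$ be the class of $b'$ in $\W_G(\F_p)=B(G)/I(G)$. By
lemma \ref{marks},
\[
m_H(b')=w(H)f(H),
\]
where $f(H)$ is the number of conjugates of $H$ that belong to $\Ncal$. Hence
$px=0$. Since $f(G)=0$, and $p$ divides $w(H)$ for $H\ne G$, we also have
$x^2=0$. Finally, some open normal subgroup $H$ does not contain $C$. For this
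subgroup $f(H)=1$, so $b'\notin I(G)$ and $x\ne0$.
\end{proof}

Case (b) applies, for instance, to every open pro-$p$-subgroup of
$\mathrm{SL}_2(\Z_p)$ when $p$ is odd. One takes for $\Gamma$ its group of
upper triangular matrices, and $C=\Gamma'$.

\begin{proof}[Proof of theorem \ref{nil}]
Since $\W_G(\F_p)$ is a subring of $\W_G(R)$, we only have to check that
proposition \ref{divisible} applies. In case (i) let $\Gamma$ be a non-abelian
nilpotent closed subgroup. Let $C$ be topologically generated by a nontrivial
element of the last nontrivial term of its lower central series. Then (a)
holds. In case (ii) let $C=\Gamma$ be generated by the given element. Then (b)
or (c) holds.
\end{proof}

\begin{proof}[Proof of theorem \ref{reduced}]
If the nilpotent group $G$ is not abelian, or if it is abelian and has torsion,
then theorem \ref{nil} shows that (i) and (ii) both fail.

Suppose that $G$ is torsion-free abelian. Then $G\cong\Z_p^J$ for a nonempty
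set $J$, see \cite[\S4.3]{RZ}. Every open subgroup contains the kernel of the
projection onto some finite nonempty set of coordinates. By theorem
\ref{DSmain}, $\W_G(R)$ therefore embeds in a product of rings
$\W_{\Z_p^d}(R)$ with $d\ge1$. The reduced ring $R$ embeds in a product of
perfect fields of characteristic $p$. By theorem \ref{functions} it follows
that $\W_G(R)$ embeds in a product of rings of the form $W(k)$. Such a product
is reduced and has no $p$-torsion.
\end{proof}

\section{Finite generation of the maximal ideal}
\label{noesec}
The proof of theorem \ref{noether} has two steps. Finite generation first
imposes a condition on the numbers $w(H)$, and we then see which groups satisfy
this condition.

\begin{lem}\label{growth}
Let $k$ be a field of characteristic $p$, and suppose that the maximal ideal
$\m$ of $\W_G(k)$ is finitely generated. Then $G$ has an open normal subgroup
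$N$ with the following property: if $H$ and $H'$ are open subgroups with
$HN=H'N$ and $H\not\lesssim H'$, then $w(H)<w(H')$.
\end{lem}
\begin{proof}
Let $K$ be the perfect closure of $k$, and put $W=W(K)$. For an open normal
subgroup $N$ let $A_N=\W_{G/N}(K)$, and let $\m_N$ be the kernel of the
projection $A_N\to K$, $x\mapsto x_G$. By theorem \ref{teich}, $\m_N$ is spanned
over $W$ by the elements $[G/U]$ with $N\le U\ne G$. Two facts follow.

First, $\m_N$ is nilpotent. Indeed, for $U\ne G$ all the numbers $|(G/U)^H|$
are divisible by $p$, and $w(H)$ divides $(G:N)$ when $N\le H$. So $A_N$ is
local with residue field $K$.

Second, $\m_N$ is generated by the image of $\m$, since the Witt vectors
$[G/U]$ are defined over $\F_p$. Hence the dimension of $\m_N/\m_N^2$ over $K$
is bounded independently of $N$.

Choose $N$ so that this dimension is maximal. For an open normal subgroup
$M\le N$, the surjection $\m_M/\m_M^2\to\m_N/\m_N^2$ is then bijective. So the
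elements $[G/U]$ with $N\le U\ne G$ span $\m_M/\m_M^2$. As $\m_M$ is nilpotent
and $W$ maps onto the residue field, they generate $A_M$ as a $W$-algebra.

Let $H$ and $H'$ be as in the statement, and choose $M\le N\cap H\cap H'$.
Assume that $w(H')\le w(H)$. Then both $m_H$ and $m_{H'}$ induce $W$-algebra
homomorphisms
\[
A_M\to W/p\,w(H')W.
\]
For $N\le U$ we have $(G/U)^H=(G/U)^{HN}=(G/U)^{H'}$. The two homomorphisms
thus agree on a set of generators, and so they are equal. But $m_H$ takes
$[G/H']$ to $0$, while $m_{H'}$ takes it to $w(H')$. This is a contradiction.
\end{proof}

\begin{lem}\label{procyclic}
If $G$ is infinite and has a subgroup $N$ as in lemma \ref{growth}, then
$G\cong\Z_p$.
\end{lem}
\begin{proof}
Two open subgroups $H$ and $H'$ of the same index with $HN=H'N$ must be
conjugate, for otherwise $w(H)<w(H')<w(H)$. In particular the open subgroups of
index $p$ in $N$ are all conjugate in $G$. One of them is normal in $G$,
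because $G$ is a pro-$p$-group and $N\ne1$. Hence $N$ has a unique maximal open
subgroup, and $N\cong\Z_p$. Let $n$ be a topological generator of $N$.

We show next that $G$ is torsion-free. Suppose that $g\in G$ has order $p$.
Then $g\notin N$, and $g$ acts on $N$ through a $p$-th root of unity in $\Z_p$.
So either $g$ centralizes $N$, or $p=2$ and $g$ inverts $N$.

In the first case consider the closed subgroups $H=\langle g,n^p\rangle$ and
$H'=\langle gn\rangle$. Both have index $p$ in $\langle g\rangle\times N$, and
$HN=H'N$. They are not conjugate, since only $H$ has torsion. This contradicts
the first paragraph.

In the second case put $H_j=\langle g\rangle N^{2^j}$. Then $H_jN$ does not
depend on $j$, and $H_j\not\lesssim H_{j+1}$. So the numbers $w(H_j)$ are
strictly increasing. On the other hand, an element $a\in N$ can normalize $H_j$
only if $a^2=aga^{-1}g^{-1}$ lies in $H_j\cap N=N^{2^j}$. This gives
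$w(H_j)\le2\,(G:N)$ for all $j$, which is again a contradiction.

Thus $G$ is torsion-free. Every element $g\ne1$ therefore has a nontrivial
power in $N$. As $g$ commutes with this power and acts on $N\cong\Z_p$ by a
scalar, it centralizes $N$. The centre of $G$ then has finite index, so by
Schur's theorem the commutator subgroup is finite, and hence trivial. Finally,
a torsion-free abelian pro-$p$-group with an open subgroup isomorphic to $\Z_p$
is itself isomorphic to $\Z_p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{noether}]
The first statement follows from lemmas \ref{growth} and \ref{procyclic}. For
the second let $k$ be perfect. If $G$ is finite, then $\W_G(k)$ is a finitely
generated $W(k)$-module by theorem \ref{teich}. If $G\cong\Z_p$, then
$\W_G(k)\cong W(k)$. In both cases the ring is Noetherian.
\end{proof}

\end{document}
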